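\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A single factorization for the extended Kepler-Coulomb quantum superintegrable systems in 3 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC classes: 81R12, 81Q60, 70H06

\begin{abstract}
Kalnins, Kress and Miller showed that the 3- and 4-parameter extended Kepler-Coulomb quantum systems are superintegrable for every pair of positive rational indices $(k_1,k_2)$, and that their symmetry algebras close algebraically. We give a short proof that treats both families at once. All of the raising and lowering operators come from one identity, the factorization of the Kepler problem in constant curvature. Relations among them become operator identities because an ordinary differential operator has a finite dimensional kernel. No special function formulas, canonical forms or Wronskians are needed. The argument also gives the exact orders of the symmetries, the independence of their symbols, and the generators of reduced order without the parity assumptions of the original computation.
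\end{abstract}

\section{Introduction}
A Schr\"odinger operator $H$ in $n$ variables is called {\it superintegrable} when it belongs to a set of $2n-1$ algebraically independent differential operators that commute with it. These operators are its symmetries. We use independence in a strong sense: the principal symbols are to be functionally independent. This excludes a polynomial relation however its monomials are ordered or symmetrized, since the terms of highest order would give a relation among the symbols.

Let $k_j=p_j/q_j$, $j=1,2$, be positive rational numbers in lowest terms, and let $\alpha,\beta,\gamma,\delta$ be arbitrary constants. The 4-parameter extended Kepler-Coulomb system of \cite{KKM}, modeled on the planar family of \cite{TTW}, is
\begin{gather*}
H=\partial_r^2+\frac2r\partial_r+\frac{\alpha}{r}+\frac{1-k_1^2}{4r^2}+\frac{L_2}{r^2},\\
L_2=\partial_{\theta_1}^2+k_1\cot(k_1\theta_1)\partial_{\theta_1}+\frac{L_3}{\sin^2(k_1\theta_1)}+\frac{\delta}{\cos^2(k_1\theta_1)},\\
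L_3=\partial_{\theta_2}^2+\frac{\beta}{\cos^2(k_2\theta_2)}+\frac{\gamma}{\sin^2(k_2\theta_2)}.
\end{gather*}
The operators $H,L_2,L_3$ commute. The 3-parameter system is the case $\delta=0$, for which we seek symmetries of lower order. We put $e=2$ for the 4-parameter system and $e=1$ for the 3-parameter system, and write
\[
X=\frac{k_1^2/4-L_2}{(ep_1)^2},\quad Y=\frac{-L_3}{(2p_1p_2)^2},\quad
\nu_J=e(2p_1+q_1),\quad \nu_K=2(p_1q_2+p_2q_1).
\]

We will construct differential operators $J_0,J_1,J_2,K_0,K_1,K_2$, where $J_0$ is omitted throughout if $e=1$ and $q_1$ is odd. Their coefficients are rational in $r,\sin k_j\theta_j,\cos k_j\theta_j$ and regular wherever those of $H$ are. The theorem to be proved consists of four statements.
\begin{enumerate}
\item[1)] {\it Symmetries.} $J_i$ commutes with $H,L_3$ and has order $\nu_J-2+i$. Likewise $K_i$ commutes with $H,L_2$ and has order $\nu_K-2+i$.

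\item[2)] {\it Superintegrability.} For $i,j\le1$ the principal symbols of $H,L_2,L_3,J_i,K_j$ are functionally independent.

\item[3)] {\it Structure equations.} There are explicit polynomials $P_J^\pm,\kappa_J$ in $H,X,Y$ such that
\begin{gather}
[X,J_1]=J_1+2J_2,\qquad [X,J_2]=J_2+2J_1X,\label{lin}\\
[J_2,J_1]=J_1^2+P_J^-,\qquad J_2^2-J_1J_2-J_1^2X=P_J^+,\label{quad}\\
[X,J_0]=J_1,\qquad J_0(4X-1)=2J_2-J_1-4\kappa_J.\label{low}
\end{gather}
The same equations hold with $K,Y$ in place of $J,X$.

\item[4)] {\it Algebraic closure.} There are explicit polynomials $Q\ne0$ and $P^{ij}_{mn}$ in $X,Y$ such that
\begin{equation}\label{mixed}
[J_i,K_j]\,Q=\sum_{m,n=1}^2\{J_m,K_n\}\,P^{ij}_{mn},\qquad i,j=1,2,
\end{equation}
where $\{A,B\}=AB+BA$. The commutators involving $J_0,K_0$ reduce to these by (\ref{low}). On the other hand, no $[J_i,K_j]$ is an {\it ordered} polynomial in the generators, i.e., one in which every $J$ stands to the left of every $K$.
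\end{enumerate}

This contains the main result of Kalnins, Kress and Miller \cite{KKM}, with symmetries of the same orders. Their proof, reviewed in \cite[\S7.2]{MPW}, follows the recurrence method of \cite{KKMrec}, which was carried to 4 dimensions in \cite{KKM4}. It starts from six pairs of Laguerre, Legendre and Jacobi recurrences, and passes to operator identities through a canonical form and an $8\times8$ determinant. The structure equations are computed for four pairs of ladder operators in turn. The reduced generators require three residue calculations, made under parity assumptions on the $p_j,q_j$.

Two observations remove most of this work. First, after multiplication by a function every separation equation is the {\it same} equation, and the parameter to be shifted always sits in the same place. Thus one calculation serves for $J$ and $K$ and for both systems. Second, the separation constants can be varied one at a time, so the passage to operator identities is a one-variable problem.

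From \cite{KKM,KKMrec} we keep the plan of multiplying ladder operators and taking even and odd parts, the nested pairing of factors behind $J_0,K_0$, and the choice of $Q$. The factorization we use is due to Schr\"odinger \cite{Sch} and comprises types E and F of Infeld and Hull \cite{IH}. The device of changing which constant plays the role of eigenvalue also goes back to \cite{IH}. Post and Riglioni \cite{PR} applied this factorization, cleared of denominators as here, to the radial part of superintegrable systems. Factorizations adapted to the individual separation equations are used for 2D systems in \cite{CKN} and for the ordinary 3D Kepler problem in \cite{KNS}. See also \cite{MP} for full symmetry algebras in 2D.

For $k_1=k_2=1$, the papers \cite{TD,KKM} also study a sixth generator, obtained by permuting Cartesian coordinates, with which the 4-parameter algebra closes polynomially. That is a separate result about one member of the family, and we do not reprove it.

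\subsection{Operator identities from separated solutions}\label{sep}
We work on the box $r>0$, $0<k_j\theta_j<\pi/2$, and replace every operator $S$ by $gSg^{-1}$, where $g=r\sqrt{\sin k_1\theta_1}$. This preserves principal symbols and our class of coefficients. Set $\beta=k_2^2(\frac14-b^2)$, $\gamma=k_2^2(\frac14-c^2)$, $\delta=k_1^2(\frac14-d^2)$ and
\[
M(t,u,v)=\partial_\phi^2+\frac{\frac14-u^2}{\sin^2\phi}+\frac{\frac14-v^2}{\cos^2\phi}+t^2 .
\]
A product $R(r)\Theta(\theta_1)\Phi(\theta_2)$ is an eigenfunction of $H,X,Y$ with eigenvalues $E,x^2,y^2$ if
\begin{align}
\Big(\partial_r^2+\frac{\frac14-(ep_1x)^2}{r^2}+\frac\alpha r-E\Big)R&=0,\label{s1}\\
M(eq_1x,\,2q_1p_2y,\,d)\,\Theta&=0,\qquad \phi=k_1\theta_1,\label{s2}\\
M(2p_1q_2y,\,c,\,b)\,\Phi&=0,\qquad \phi=k_2\theta_2.\label{s3}
\end{align}
Let $V_{E,x,y}$ be the span of these products, with no boundary conditions imposed. It depends only on $E,x^2,y^2$. Let $\mathcal V$ be the sum of the $V_{E,x,y}$ over $E\in\mathbb C$, ${\rm Im}\,x>0$, ${\rm Im}\,y>0$. The joint eigenvalues are distinct, so the sum is direct. Hence $E,x,y$ may be regarded as operators on $\mathcal V$, acting as scalars on each summand, and $x,y,2x\pm1,2y\pm1$ are invertible. We need two facts.

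\medskip\noindent
(A) {\it A differential operator $S$ with analytic coefficients that vanishes on $\mathcal V$ is zero.}

\smallskip
Indeed, fix $x,y,\Theta,\Phi$. At fixed values of the angles, $f\mapsto S(f(r)\Theta\Phi)$ is an ordinary differential operator. It annihilates the solutions of (\ref{s1}) for all $E$, hence infinitely many linearly independent analytic functions, so it is zero. Thus $S(f_1(r)\Theta\Phi)=0$ for every $f_1$. Now only $\Theta$ depends on $x$, and varying $x$ in the same way gives $S(f_1(r)f_2(\theta_1)\Phi)=0$ for all $f_1,f_2$. Varying $y$ gives $S(f_1f_2f_3)=0$. So $S$ annihilates all polynomials, and $S=0$.

\medskip
For the second fact, give weight 1 to $x$, $y$ and each derivative, and weight 2 to $E$.

\medskip\noindent
(B) {\it A differential operator that depends polynomially on $E,x^2,y^2$ agrees on $\mathcal V$ with a differential operator free of these parameters, whose order is at most the weight of the first.}

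\smallskip
To see this, replace $\sum S_{ijk}E^ix^{2j}y^{2k}$ by $\sum S_{ijk}H^iX^jY^k$.

\subsection{One recurrence relation for all the separation equations}\label{fact}
Let $f,w$ be functions of one variable with $fw'=\epsilon-w^2$, where $\epsilon$ is constant. Put $D=f\partial-\frac12f'$, so that $[D,w]=\epsilon-w^2$. For constants $a,h$ define
\begin{gather*}
T(s)=D^2+(s^2-\tfrac14)(\epsilon-w^2)+2aw-h,\\
A(l)=lD-l^2w+a,\qquad N(l)=\epsilon l^4-hl^2+a^2.
\end{gather*}
Multiplying out, $A(-l)A(l)=(a-l^2w)^2+l^3(\epsilon-w^2)-l^2D^2$. This identity and its image under $l\to-l$ read
\begin{equation}\label{key}
A(\mp l)A(\pm l)=N(l)-l^2\,T(l\mp\tfrac12).
\end{equation}
Evaluating $A(l)A(-l)A(l)$ in two ways, and canceling $l^2$ from the resulting polynomial identity, we get
\begin{equation}\label{inter}
T(l+\tfrac12)A(l)=A(l)T(l-\tfrac12).
\end{equation}

In row R of the following table, $T(s)$ is the operator in (\ref{s1}). In the other rows $T(s)=f^2M(t,u,v)$, where row Z$'$ requires $v^2=\frac14$. Each row is checked by inserting its entries in the definition of $T$; the last column is $\frac14f'^2-\frac12ff''$.
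\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
 &f&w&\epsilon&s&a&h&D^2-f^2\partial^2\\ \hline
{\rm R}&1&1/r&0&ep_1x&\frac\alpha2&E&0\\
{\rm Z}&-\sin\phi\cos\phi&\cos2\phi&1&\frac t2&\frac{v^2-u^2}4&\frac{v^2+u^2}2&\frac14+f^2\\
{\rm W}&\cot\phi&2\csc^2\phi-1&1&\frac u2&\frac{t^2-v^2}4&\frac{t^2+v^2}2&\frac14\csc^4\phi-f^2\csc^2\phi\\
{\rm Z}'&-\sin\phi&\cos\phi&1&t&0&u^2&\frac14(1+f^2)
\end{array}
\]
In row Z$'$ we have $a=0$, so we cancel a factor $l$ and use $A(l)=D-lw$, $N(l)=h-l^2$ instead. The right side of (\ref{key}) then becomes $N(l)+T(l\mp\frac12)$, and (\ref{inter}) is unchanged.

For any row we form the string of $n$ factors
\[
B_n(z)=A(nz+n-\tfrac12)\cdots A(nz+\tfrac32)A(nz+\tfrac12).
\]
By (\ref{inter}) it maps $\ker T(nz)$ into $\ker T(n(z+1))$. Applying (\ref{key}) from the middle outward gives
\begin{equation}\label{prod}
B_n(-z-1)B_n(z)=\prod_{j=1}^nN(nz+j-\tfrac12)\qquad\text{on }\ker T(nz).
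\end{equation}

\section{The systems with 3- and 4-parameter potentials}\label{main}
The parameter $x$ occurs only in (\ref{s1}) and (\ref{s2}). For the first we use row R, where $s=ep_1x$. For the second we use row Z if $e=2$ and row Z$'$ if $e=1$; in both cases $s=q_1x$. The parameter $y$ occurs only in (\ref{s2}) and (\ref{s3}). For these we use rows W and Z, where $s=q_1p_2y$ and $s=p_1q_2y$, respectively. Indicating the variable by a superscript, we set
\[
U_J(x)=B^{(r)}_{ep_1}(x)\,B^{(\theta_1)}_{q_1}(x),\qquad
U_K(y)=B^{(\theta_1)}_{q_1p_2}(y)\,B^{(\theta_2)}_{p_1q_2}(y).
\]
Then $U_J(x)$ maps $V_{E,x,y}$ into $V_{E,x+1,y}$ and is polynomial in $x,y^2$, while $U_K(y)$ maps $V_{E,x,y}$ into $V_{E,x,y+1}$ and is polynomial in $x^2,y$. Each factor $A$ has weight 2, or 1 in row Z$'$, so the weights are $\nu_J$ and $\nu_K$. Until \S\ref{mix} we write out only the argument for $J$. The one for $K$ is obtained by exchanging $x,X$ with $y,Y$.

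Define $J^\pm$ on $\mathcal V$ to be $U_J(\pm x)$ on $V_{E,x,y}$. Since $V_{E,x,y}=V_{E,-x,y}$, the operator $J^\pm$ maps this space into $V_{E,x\pm1,y}$. Let $F_J(x)$ be the product of the right sides of (\ref{prod}) for the two strings in $U_J(x)$, a polynomial in $E,x,y^2$. Then
\begin{equation}\label{ladder}
xJ^\pm=J^\pm(x\pm1),\qquad J^\mp J^\pm=F_J(\pm x).
\end{equation}
The combinations
\[
J_1=(J^+-J^-)\,x^{-1},\qquad J_2=J^++J^-
\]
are even polynomials in $x$. By (B) they are differential operators of orders at most $\nu_J-1$ and $\nu_J$. They commute with $H$ and $Y$ on $\mathcal V$, hence identically by (A). All other relations may likewise be checked on $\mathcal V$.

From (\ref{ladder}) we have $[X,J^\pm]=J^\pm(1\pm2x)$, which gives (\ref{lin}). Since $2J^\pm=J_2\pm J_1x$, we also have
\begin{align*}
4F_J(\pm x)&=J_2(J_2\pm J_1x)-J_1(J_2\pm J_1x)(1\pm x)\\
&=J_2^2-J_1J_2-J_1^2X\pm\big([J_2,J_1]-J_1^2\big)x .
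\end{align*}
Adding and subtracting gives (\ref{quad}), with
\[
P_J^+=2\big(F_J(x)+F_J(-x)\big),\qquad P_J^-=2\big(F_J(x)-F_J(-x)\big)/x .
\]
These are polynomials in $E,x^2,y^2$, that is, in $H,X,Y$.

\subsection{The symmetries $J_0$ and $K_0$}
At $z=-\frac12$ the arguments of a string are symmetric about zero:
\[
B_n(-\tfrac12)=A(l)\,B_{n-2}(-\tfrac12)\,A(-l),\qquad l=\tfrac{n-1}2 .
\]
Moreover $B_0=1$ and $B_1(-\frac12)=A(0)=a$. The last equality fails only in row Z$'$, which is why we omit $J_0$ when $e=1$ and $q_1$ is odd. It follows by induction that $B_n(-\frac12)$ is a polynomial in $T(n/2)$: move $A(l)$ to the right by (\ref{inter}) and apply (\ref{key}). The constant term of this polynomial is
\[
\kappa_n=\begin{cases}N(\frac12)N(\frac32)\cdots N(\frac{n-1}2),& n\text{ even},\\[2pt]
a\,N(1)N(2)\cdots N(\frac{n-1}2),& n\text{ odd}.\end{cases}
\]
Each of its other terms ends in a factor $T(n/2)$, and on $\ker T(nz)$ this factor acts as multiplication by $n^2(\frac14-z^2)(\epsilon-w^2)$. Also $B_n(z)-B_n(-\frac12)$ is divisible by $2z+1$. Hence, on $\ker T(nz)$, the string $B_n(z)$ equals $\kappa_n$ plus $2z+1$ times a differential operator polynomial in $z,a,h$.

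Let $\kappa_J$ be the product of the $\kappa_n$ for the two strings in $U_J$. It is a polynomial in $E,y^2$ of weight at most $\nu_J$. The strings act in different variables, so for all values of the parameters
\[
U_J(x)=\kappa_J+(2x+1)C(x)\qquad\text{on }V_{E,x,y},
\]
where $C(x)$ is a differential operator polynomial in $E,x,y^2$. We define
\[
J_0=\frac{C(x)-C(-x)}{x}=(J^+-\kappa_J)\frac1{x(2x+1)}+(J^--\kappa_J)\frac1{x(2x-1)} .
\]
The first expression is an even polynomial in $x$, so $J_0$ is a differential operator by (B). The second shows that it commutes with $H,Y$ and satisfies (\ref{low}). This proves statement 3).

\subsection{Orders and independence of the generators}\label{indep}
Let $\xi_r,\xi_1,\xi_2$ be the momenta. The principal symbols of $L_3,L_2,H$ are
\[
\xi_2^2,\qquad \xi_1^2+\frac{\xi_2^2}{\sin^2k_1\theta_1},\qquad
\xi_r^2+\frac1{r^2}\Big(\xi_1^2+\frac{\xi_2^2}{\sin^2k_1\theta_1}\Big).
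\]
Each involves a new momentum, so they are functionally independent. In particular, the order of a polynomial in $H,X,Y$ equals its weight. Each factor $N$ of $F_J$ has twice the weight of the corresponding $A$, and its part of top weight is even in $x$. Therefore $\ord P_J^+=2\nu_J$.

Commutation with $X$ raises order by at most one, so the two equations (\ref{lin}) give $\ord J_2\le\ord J_1+1$ and $\ord J_1+2\le\ord J_2+1$. Thus $\ord J_2=\ord J_1+1$. The second equation of (\ref{quad}) now yields $2\nu_J\le2\ord J_2$, so $J_2,J_1$ have orders exactly $\nu_J,\nu_J-1$. The two equations (\ref{low}) bound $\ord J_0$ from below and from above by $\nu_J-2$. This proves statement 1).

Independence follows by the usual Poisson bracket argument. Denote principal symbols by bars, and let $i,j\le1$. By (\ref{lin}), (\ref{low}) and the orders just found, $\ord[X,J_i]=\ord J_i+1$. So the Poisson bracket of $\bar X$ with $\bar J_i$ is nonzero on a dense open set, and so is that of $\bar Y$ with $\bar K_j$. Suppose that at a generic point
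\[
c_1\,d\bar H+c_2\,d\bar X+c_3\,d\bar Y+c_4\,d\bar J_i+c_5\,d\bar K_j=0 .
\]
Since $X$ commutes with $H,X,Y,K_j$, evaluation on the Hamiltonian vector field of $\bar X$ gives $c_4=0$. The field of $\bar Y$ gives $c_5=0$, and then $c_1=c_2=c_3=0$. This proves statement 2): both systems are superintegrable.

\subsection{The mixed structure equations}\label{mix}
The products $J^+K^+$ and $K^+J^+$ act in the same way on $R$ and on $\Phi$, so we need only compare them on $\Theta$. On $\ker M(t,u,v)$, let $Z$ be the step $A(s+\frac12)$ of row Z or Z$'$, which raises $t$ by $e$. Let $W$ be the step of row W, which raises $u$ by 2. In a product, each step takes the parameters of the space on which it acts. Put
\[
\chi(z)=\tfrac14\big(v^2-(z+1)^2\big),\qquad
\zeta(z)=\begin{cases}\chi(z),&e=2,\\ -z-\frac12,&e=1.\end{cases}
\]
If $e=1$ then $v^2=\frac14$ and $\chi(z)=-\frac14\zeta(z)\zeta(z+1)$. So in both cases $\chi(z+e)/\chi(z)=\zeta(z+2)/\zeta(z)$.

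For nonreal $u$, a basis of $\ker M(t,u,v)$ is given by the Frobenius solutions $\psi_{t,\pm u}=\phi^{1/2\pm u}(1+O(\phi^2))$. The steps have meromorphic coefficients, so they preserve exponents modulo integers and send Frobenius solutions to multiples of Frobenius solutions. Comparing leading terms, we find
\[
Z\psi_{t,\pm u}=\zeta(t\pm u)\,\psi_{t+e,\pm u},\qquad W\psi_{t,-u}=-u(u+1)\,\psi_{t,-u-2}.
\]
Replacing $u$ by $-u-2$ in the last formula shows that the reverse step $A(-\frac{u+1}2)$ sends $\psi_{t,u+2}$ to $-(u+1)(u+2)\psi_{t,u}$. In row W we have $N(\frac{u+1}2)=\chi(t+u)\chi(t-u-2)$, so (\ref{key}) gives
\[
W\psi_{t,u}=-\frac{\chi(t+u)\chi(t-u-2)}{(u+1)(u+2)}\,\psi_{t,u+2}.
\]
For generic $t$, the ratio of $ZW$ to $WZ$ on $\psi_{t,-u}$ is therefore $\zeta(t-u-2)/\zeta(t-u)$. On $\psi_{t,u}$ it is
\[
\frac{\zeta(t+u+2)\,\chi(t+u)\,\chi(t-u-2)}{\zeta(t+u)\,\chi(t+u+e)\,\chi(t-u-2+e)}=\frac{\zeta(t-u-2)}{\zeta(t-u)},
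\]
so the same ratio holds on the whole kernel. When we move each of the $q_1$ factors $Z$ past the $q_1p_2$ factors $W$, these ratios telescope. We obtain
\begin{equation}\label{exch}
J^\sigma K^\tau\,G(\sigma x,\tau y)=K^\tau J^\sigma\,G(\sigma x,\tau y+1),\qquad
G(x,y)=\prod_{i=0}^{q_1-1}\zeta(eq_1x-2q_1p_2y+ei),
\end{equation}
at first for $\sigma=\tau=+$. All the multipliers above are polynomial in $t$, so this case holds for every $x$ and every nonreal $y$. Replacing $(x,y)$ by $(\sigma x,\tau y)$ then gives the other three choices of signs.

Now set
\[
G_\pm=G(x,y+1)\pm G(x,y),\qquad Q=\prod_{\sigma,\tau=\pm}G_+(\sigma x,\tau y),\qquad \Gamma=\frac{Q\,G_-}{G_+}.
\]
Here $Q$ is a nonzero polynomial in $x^2,y^2$ and $\Gamma$ is a polynomial in $x,y$. By (\ref{exch}),
\[
[J^\sigma,K^\tau]\,Q=\{J^\sigma,K^\tau\}\,\Gamma(\sigma x,\tau y).
\]
We change generators by $J_i=\sum_\sigma J^\sigma(\sigma x)^{i-2}$, $i=1,2$, and $J^\sigma=\frac12\sum_{m=1}^2J_m(\sigma x)^{2-m}$, and similarly for $K$. Since $x$ commutes with $K^\pm$ and $y$ with $J^\pm$, the result is (\ref{mixed}) with
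\[
P^{ij}_{mn}=\frac14\sum_{\sigma,\tau=\pm}(\sigma x)^{i-m}(\tau y)^{j-n}\,\Gamma(\sigma x,\tau y).
\]
This is even in $x$ and in $y$ and has no exponent below $-1$. It is therefore a polynomial in $X,Y$.

For the reduced generators put $\hat J=2J_2-J_1-4\kappa_J$ and $\hat K=2K_2-K_1-4\kappa_K$. By (\ref{low}),
\begin{gather*}
[J_0,K_j](4X-1)=[\hat J,K_j],\qquad [J_i,K_0](4Y-1)=[J_i,\hat K],\\
[J_0,K_0](4X-1)(4Y-1)=[\hat J,\hat K].
\end{gather*}
After right multiplication by $Q$, the right sides are given by (\ref{mixed}) and, for the terms containing $\kappa_J,\kappa_K$, by (\ref{lin}) and its analog for $K$. Thus the algebra closes algebraically.

It remains to exclude ordered polynomials. Consider the component of an operator that maps $V_{E,x,y}$ to $V_{E,x+1,y+1}$. By (\ref{ladder}), for an ordered polynomial this component is $J^+K^+$ times a rational function whose denominator has the form $d_1(x)d_2(y)$. For $[J_i,K_j]$ it is, by (\ref{exch}),
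\[
J^+K^+\Big(1-\frac{G(x,y)}{G(x,y+1)}\Big)g_1(x)g_2(y),
\]
with nonzero rational functions $g_1,g_2$. For generic parameters $J^+K^+$ is injective by (\ref{ladder}), so equality of the operators would force equality of the rational factors. But $G(x,y)$ and $G(x,y+1)$ are distinct polynomials in $ex-2p_2y$ with the same leading term. Their quotient therefore has a pole along a line $ex-2p_2y={\rm const}$, which no denominator $d_1(x)d_2(y)$ can produce. This proves statement 4) and completes the proof of the theorem.

\subsection{Two-variable models}
Difference operator models, such as those of \cite{KKM}, need no further computation. Choose $E$ and a lattice $(x_0+\mathbb Z)\times(y_0+\mathbb Z)$, with ${\rm Im}\,x_0,{\rm Im}\,y_0>0$, on which $F_J,F_K,G$ do not vanish. By (\ref{ladder}) and (\ref{exch}), $J^+G^{-1}$ and $K^+$ are commuting bijections of the corresponding part of $\mathcal V$. Applying their integer powers to a nonzero vector of $V_{E,x_0,y_0}$ gives vectors $\Psi_{x,y}$ with
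\begin{align*}
J^+\Psi_{x,y}&=G(x,y)\,\Psi_{x+1,y},& J^-\Psi_{x,y}&=\frac{F_J(-x)}{G(x-1,y)}\,\Psi_{x-1,y},\\
K^+\Psi_{x,y}&=\Psi_{x,y+1},& K^-\Psi_{x,y}&=F_K(-y)\,\Psi_{x,y-1}.
\end{align*}
So all the generators act as difference operators with rational coefficients.

\subsection{The case $k_1=k_2=1$}
We compare our formulas with the known ones in flat space. For the 3-parameter system, $H,L_2,L_3,J_1,K_0$ all have order 2. For the 4-parameter system $K_0$ has order 2 and $J_0$ has order 4, as found in \cite{VE}. In the latter case
\begin{gather*}
16\kappa_J=(\alpha^2-H)(L_3-\delta+\tfrac14),\qquad 16\kappa_K=(\delta-L_2)(\gamma-\beta),\\
4G_+(x,y)G_+(x,-y)=(L_3-L_2-\delta)^2-2(2\delta+1)L_2-L_3+2\delta+1 .
\end{gather*}
Up to normalization, these are the correction terms and the denominator given for this case in \cite{KKM}.

\section{Conclusions and Outlook}
The symmetries of both extended Kepler-Coulomb families, and the structure equations (\ref{lin})--(\ref{low}), all come from the identity (\ref{key}). The two families differ only in the choice between rows Z and Z$'$ of the table. The one further input is the ratio of $ZW$ to $WZ$. It is a rational function of $t-u$, and its poles are the reason for the factor $Q$ in (\ref{mixed}).

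We do not claim that the orders are minimal. If the two strings in $U_J$ or $U_K$ have lengths with a common factor, one can rescale $x$ or $y$ and run the construction through \S\ref{indep} with shorter strings. For example, this gives a 2nd order $K_0$ whenever $k_1=k_2$. Also, statement 4) concerns ordered polynomials in the generators constructed here. It does not decide whether further generators can bring about polynomial closure for general $k_1,k_2$, as they do for the 4-parameter system with $k_1=k_2=1$.

\end{document}
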